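\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Beurling numbers in short intervals]{Hal\'asz's theorem and the optimal Hoheisel exponent for Beurling numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Beurling numbers with $N(x)=ax+O(x^{\theta})$, we prove Hal\'asz's theorem in almost all intervals of length $x^{\theta+\eps}$. We find necessary and sufficient conditions for the prime number theorem, and for cancellation of the M\"obius function, in intervals of length $x^{\lambda}$ with some $\lambda<1$. We show that the optimal exponents for the primes are $(3+\theta)/4$ for all intervals and $(1+\theta)/2$ for almost all intervals, even when the zeta function has a zero-free strip.
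\end{abstract}

\maketitle

\section{Introduction}

Beurling's generalized numbers \cite{DZ} serve to determine how much of prime number theory follows from multiplicative structure and the size of the counting function alone. Let $N$ count the generalized integers, let $\Pi$ and $\psi$ be the Riemann and Chebyshev prime counting functions, and let $M$ be the sum function of the M\"obius function. We write $s=\sigma+it$, $\widehat G(s)=\int_{1^-}^\infty x^{-s}\dd G(x)$ and $\zeta=\widehat N$. Improving on work of Zhang \cite{Zhang}, Debruyne, Maes and Vindas obtained the following form of Hal\'asz's theorem.

\begin{theorem}[\cite{DMV}]\label{th:old}
Suppose that $N(x)\sim ax$ with $a>0$ and that $\psi(x)\ll x$. If $\dd G=\exp^*(g\,\dd\Pi)$ with $|g|\le1$, then $G(x)\sim cx$ if and only if $\widehat G(s)=c/(s-1)+o(1/(\sigma-1))$, locally uniformly in $t$.
\end{theorem}

For the rational integers, Matom\"aki and Radziwi\l\l\ \cite{MR} showed that such mean values are already attained in almost all short intervals. We study what becomes of their theorem, and of Hoheisel's theorem on primes in short intervals, under the standard hypothesis
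\begin{equation}\label{A}
N(x)=ax+O(x^\theta),\qquad a>0,\quad 0\le\theta<1 .
\end{equation}

The closest earlier work is that of Broucke and Debruyne \cite{BD}. They proved the prime number theorem (PNT) in short intervals from \eqref{A} and a zero-free region $\sigma>1-d\log\log|t|/\log|t|$, and showed that \eqref{A} alone does not suffice. With Broucke's zero-density estimate \cite{Broucke}, this approach reaches every length $x^\lambda$ with $\lambda>(3+\theta)/4$, provided $d$ is large enough. It does not identify the right hypothesis or the right exponent, and it does not apply to general multiplicative functions.

Our results concern the following four exponents.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & almost all intervals & all intervals\\ \hline
M\"obius function & $\lambda_1=\theta$ & $\lambda_3=(2+\theta)/3$\\
primes & $\lambda_2=(1+\theta)/2$ & $\lambda_4=(3+\theta)/4$
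\end{tabular}
\end{center}
For each row we prove a dichotomy. Either the expected asymptotic formula fails for every $\lambda<1$, or it holds for every $\lambda$ above the listed exponents, and an explicit condition on $\zeta$ decides which. We prove that $\lambda_1$, $\lambda_2$ and $\lambda_4$ are optimal, and that Hal\'asz's theorem holds above $\lambda_1$ with no condition beyond \eqref{A}.

In particular, $N(x)=ax+O(1)$ and a zero-free strip give Chudakov's exponent $3/4$ and nothing better. They give the M\"obius function in almost all intervals of length $x^\eps$, but the primes only in those of length $x^{1/2+\eps}$.

The positive results use no zero-density estimate. They rest on a version for measures of the Brun--Hooley sieve \cite{FH}, Daboussi's factorization into small and large primes \cite{Dab}, and Linnik's identity. The gain from $\lambda_4$ to $\lambda_3$ comes from small prime factors, an idea of Matom\"aki and Ter\"av\"ainen \cite{MT}. For optimality we modulate the primes by two parabolas over a finite field, using the Sidon property that goes back to Erd\H{o}s and Tur\'an.

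\section{Main results and some consequences}

As in \cite{DMV,DZ}, a number system is a pair of non-decreasing right continuous functions $\Pi,N$, supported in $[1,\infty)$, with $\Pi(1)=0$ and $\dd N=\exp^*(\dd\Pi)$. It is \emph{discrete} if it is generated by a sequence of primes. We have $\dd M=\exp^*(-\dd\Pi)$. Throughout, $\dd G=\exp^*(g\,\dd\Pi)$ with $g$ measurable and $|g|\le1$, and
\[
D(g,t;X)=\int_1^X\frac{1-\Re(g(x)x^{-it})}{x}\,\dd\Pi(x).
\]
We put $\kappa=1-\theta$, so that $\lambda_k=1-\kappa/k$.

Under \eqref{A}, Landau's classical argument (see \cite{DZ}) gives $\psi(x)=x+O(xe^{-c\sqrt{\log x}})$ and $\zeta(1+it)\ne0$, as well as $\zeta'(s)/\zeta(s)\ll\log|t|$ for $\sigma\ge1$, $|t|\ge2$. Consequently,
\begin{gather}
|\widehat G(1+1/\log X+it)|\asymp e^{-D(g,t;X)}\log X,\label{GD}\\
|\zeta(1+1/\log X+it)|\asymp|\zeta(1+it)|\qquad(2\le|t|\le X^2).\label{zz}
\end{gather}

For $0\le\lambda<1$, let $\Delta_\lambda R(x)=R(x+x^\lambda)-R(x)$. Our first theorem says that short sums of a multiplicative function are governed by boundedly many characters $x^{it}$ that are close to it.

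\begin{theorem}\label{th:H}
Assume \eqref{A}, and let $\theta<\lambda<1$ and $\eps>0$. There are $J$ and $X_0$ with the following property. For each $X\ge X_0$ and each $g$ there is a possibly empty sum $P(x)=\sum_jc_jx^{it_j}$ of at most $J$ terms, with $|c_j|\le J$, $|t_j|\le X$ and $D(g,t_j;X)\le J$, such that
\[
\int_X^{2X}\Big|\Delta_\lambda G(x)-\int_x^{x+x^\lambda}P(v)\,\dd v\Big|\,\dd x\le\eps X^{1+\lambda}.
\]
\end{theorem}

We say that $R$ \emph{cancels in all intervals} of length $x^\lambda$ if $\Delta_\lambda R(x)=o(x^\lambda)$. It \emph{cancels in almost all intervals} of that length if this holds in logarithmic mean:
\[
\int_1^X\frac{|\Delta_\lambda R(x)|}{x^\lambda}\,\frac{\dd x}{x}=o(\log X).
\]

\begin{theorem}\label{th:P}
Under \eqref{A}, the following are equivalent.
\begin{itemize}
\item[(i)] For each $C$, only finitely many zeros $\rho$ of $\zeta$ with $\Re\rho>(1+\theta)/2$ satisfy $(1-\Re\rho)\log(2+|\Im\rho|)\le C$.
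\item[(ii)] $\psi(x)-x$ cancels in almost all intervals of length $x^\lambda$ for some $\lambda<1$.
\item[(iii)] $\psi(x)-x$ cancels in almost all intervals of length $x^\lambda$ whenever $\lambda_2<\lambda<1$, and in all of them whenever $\lambda_4<\lambda<1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:M}
Under \eqref{A}, the following are equivalent.
\begin{itemize}
\item[(i)] $1/\zeta(1+it)=o(\log|t|)$ as $|t|\to\infty$.
\item[(ii)] $M$ cancels in almost all intervals of length $x^\lambda$ for some $\lambda<1$.
\item[(iii)] $\int_X^{2X}|\Delta_\lambda M(x)|\,\dd x=o(X^{1+\lambda})$ whenever $\lambda_1<\lambda<1$, and $M$ cancels in all intervals of length $x^\lambda$ whenever $\lambda_3<\lambda<1$.
\end{itemize}
\end{theorem}

Neither exponent in Theorem \ref{th:P} can be lowered.

\begin{theorem}\label{th:opt}
Let $0\le\theta<1$ and $0<\eps<1/4$. There is a system satisfying \eqref{A}, whose zeta function has no zeros in some half-plane $\sigma>1-c$ with $c>0$, such that $\psi(x)-x$ cancels neither in all intervals of length $x^{\lambda_4-\eps}$ nor in almost all intervals of length $x^{\lambda_2-\eps}$. If $\theta>1/2$, the system can be taken discrete.
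\end{theorem}

Condition (i) of Theorem \ref{th:P} does not follow from \eqref{A}, by the example of Diamond, Montgomery and Vorhauer \cite{DMVo}. We show that the same is true for Theorem \ref{th:M}.

\begin{theorem}\label{th:res}
There is a system with $N(x)=ax+O(1)$, $a>0$, and
\[
\liminf_{t\to\infty}|\zeta(1+it)|\log t<\infty .
\]
For this system there is no $\lambda<1$ such that $M$ cancels in almost all intervals of length $x^\lambda$.
\end{theorem}

The proofs are given in Sections \ref{sec:H}--\ref{sec:ex}. We first deduce an analog of the Matom\"aki--Radziwi\l\l\ theorem for real functions. For real $g$, the limit $c=\lim G(x)/x$ exists by \cite[Corollary 2.5]{DMV}.

\begin{corollary}
Assume \eqref{A} and $\zeta(1+it)=o(\log|t|)$. If $g$ is real and $\theta<\lambda<1$, then
\[
\int_X^{2X}|\Delta_\lambda G(x)-cx^\lambda|\,\dd x=o(X^{1+\lambda}).
\]
\end{corollary}

\begin{proof}
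Since $1-\cos2v\le4(1-|\cos v|)$, the frequencies in Theorem \ref{th:H} satisfy $D(1,2t_j;X)\le4J$. By \eqref{GD} and \eqref{zz}, this forces $t_j\ll_J1/\log X$. Thus $P(x)=P(X)+o(1)$ on $[X,3X]$. The integral of $x^{-\lambda}\Delta_\lambda G(x)$ over $[X,2X]$ is $G(2X)-G(X)+o(X)$, so $|P(X)-c|\le\eps+o(1)$. Finally, $\eps$ is arbitrary.
\end{proof}

\begin{remark}
The exponent $\lambda_1$ is optimal too. Place the mass $n^{\theta/\kappa}$ at $n^{1/\kappa}$ for each $n\in\mathbb N$, as in \cite{Broucke}. This system satisfies \eqref{A}. Its zeta function is Riemann's evaluated at $(s-\theta)/\kappa$, so Theorem \ref{th:M}(i) holds. An interval $(x,x+x^\theta]$ contains at most one of these points, and hence $M$ does not cancel in almost all such intervals.
\end{remark}

\section{Auxiliary estimates}

We assume \eqref{A} until Section \ref{sec:ex} and work in the variable $u=\log x$. Let $\nu,\varpi,\mu,\gamma$ be the measures $e^{-u}\dd R(e^u)$ for $R=N,\Pi,M,G$, respectively. Convolution is now additive, with unit $\delta_0$, and we regard $g$ as a function of $u$. Thus $\nu=\exp^*\varpi$ and $\gamma=\exp^*(g\varpi)$, and $\varpi,|\mu|,|\gamma|\le\nu$. For a finite measure $\xi$ in this variable, $\|\xi\|$ is its total variation and $\hat\xi(t)=\int e^{-itu}\xi(\dd u)$.

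By \eqref{A} and the PNT,
\begin{gather}
\nu((u,u+\ell])=a\ell+O(e^{-\kappa u})\qquad(u\in\mathbb R,\ 0<\ell\le1),\label{nu}\\
\varpi([0,u])=\log u+\mathrm{const}+o(1),\qquad \varpi([u,u+1])\ll1/(1+u)\quad(u\ge0).\label{mertens}
\end{gather}

Given $w\ge2$, let $\varpi^\flat$ and $\varpi^\sharp$ be the restrictions of $\varpi$ to $[0,w]$ and $(w,\infty)$. Put $\gamma^\flat=\exp^*(g\varpi^\flat)$ and $\gamma^\sharp=\exp^*(g\varpi^\sharp)$, and similarly for $\nu$ and $\mu$. Set $V=1/\|\nu^\flat\|\asymp1/w$. Our first lemma is the fundamental lemma of the sieve.

\begin{lemma}\label{sieve}
For integers $q\ge11$, real $u$ and $0<\ell\le1$,
\[
\nu^\sharp((u,u+\ell])=aV\ell\,(1+O(q^{-q}))+O(e^{5qw-\kappa u}).
\]
\end{lemma}

\begin{proof}
Split $[0,w]$ into the blocks $(2^{-i}w,2^{1-i}w]$, $1\le i<i_0$, and a last block $[0,2^{1-i_0}w]$, where $1\le2^{1-i_0}w<2$. The restrictions $\varpi_i$ of $\varpi$ to these blocks have bounded mass. With $k_i=2(q+i)$, put
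\[
\nu_i=\exp^*\varpi_i,\qquad\omega_i=\sum_{j=0}^{k_i}\frac{(-\varpi_i)^{*j}}{j!},\qquad\beta_i=\frac{\varpi_i^{*(k_i+1)}}{(k_i+1)!}.
\]
For even $k$ and $n\ge1$, the coefficient of $z^n/n!$ in $e^z\sum_{j\le k}(-z)^j/j!$ is $\binom{n-1}{k}$, which lies between $0$ and $\binom n{k+1}$. Hence $\delta_0\le\nu_i*\omega_i\le\delta_0+\nu_i*\beta_i$.

Let $\omega^+$ be the convolution of all the $\omega_i$, let $\omega^{(i)}$ be the same with $\omega_i$ omitted, and put $\omega^-=\omega^+-\sum_i\beta_i*\omega^{(i)}$. Multiplying out gives
\[
\nu*\omega^-\le\nu^\sharp\le\nu*\omega^+ .
\]
The measures $\omega^\pm$ are supported in $[0,(4q+10)w]$ and have total variation $O(w)$. We have $|\omega_i(\mathbb R)-e^{-\|\varpi_i\|}|\le\|\beta_i\|$ and $\sum_i\|\beta_i\|\ll q^{-q}$, so $\omega^\pm(\mathbb R)=V(1+O(q^{-q}))$. Now apply \eqref{nu}.
\end{proof}

We fix the parameters for the next two sections. Given $k\in\{1,2,3,4\}$ and $\lambda_k<\lambda<1$, choose $0<c<1/4$, $\tau$ and $b$ with
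\[
(1+c)(1-\lambda)<\tau<\kappa b<\kappa/k .
\]
For a large integer $q$, put
\[
U=\log X,\quad T=e^{\tau U},\quad y=bU,\quad w=\frac{(\kappa b-\tau)U}{10q},\quad\eta=\frac{1-kb}5 .
\]
We let $U\to\infty$ with $q$ fixed. Implied constants depend on $q$ only when this is indicated. Note that $U/w\asymp q$. Lemma \ref{sieve} gives, for large $U$,
\begin{equation}\label{flat}
\nu^\sharp((u,u+\ell])=aV\ell\,(1+O(q^{-q}))\qquad\Big(u\ge y-2,\ \frac1{TU}\le\ell\le1\Big).
\end{equation}
For fixed $C\ge1$ we also have
\begin{equation}\label{rough}
\nu^\sharp([0,CU])\ll_{q,C}1,\qquad\nu^\sharp((u,u+1])\ll_{q,C}1/U\quad(0\le u\le CU).
\end{equation}
The first bound follows from \eqref{mertens}, and the second from $\nu^\sharp-\delta_0\le\varpi^\sharp*\nu^\sharp$.

\begin{lemma}\label{mv}
If $\xi$ is supported in $[y,CU]$ and $|\xi|\le C\nu^\sharp$, then
\[
\int_{-T}^T|\hat\xi(t)|^2\dd t\ll_{q,C}1/U .
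\]
The same holds if $\nu^\sharp$ is formed with any $w'\in[w/C,w]$ in place of $w$.
\end{lemma}

\begin{proof}
As in Gallagher's lemma, Plancherel's identity bounds the integral by a constant times $T^2\int|\xi((u,u+1/T])|^2\dd u$. This is $\ll CV\|\xi\|$ by \eqref{flat}, and \eqref{rough} concludes the proof. Both estimates remain valid for $w'$.
\end{proof}

Fix a Schwartz function $\varphi\ge0$ with integral $1$ and with $\hat\varphi$ supported in $[-1,1]$. Write $\varphi_S(u)=S\varphi(Su)$. By \eqref{nu}, $\nu*\varphi_S\ll1$ on $[y,\infty)$ for $S\in\{1,T\}$. Multiplication by $u$ is a derivation, so $(u\nu^\flat)*\nu^\sharp=(u\varpi^\flat)*\nu$. Since $\|u\varpi^\flat\|\ll w$, we obtain
\begin{equation}\label{tail}
\big(\nu^\flat|_{(\eta U,\infty)}*\nu^\sharp*\varphi_S\big)(u)\ll1/q\qquad(u\ge U-1,\ S\in\{1,T\}).
\end{equation}

Convolution with $\varphi_T$ changes the indicator function of an interval by $O((1+Td)^{-2})$ at distance $d$ from its endpoints. Hence \eqref{nu} gives
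\begin{equation}\label{unsmooth}
\Delta_\lambda G(x)=\int_x^{x+x^\lambda}(\gamma*\varphi_T)(\log v)\,\dd v+o(x^\lambda/U)\qquad(X\le x\le X^{1+c}),
\end{equation}
the error being $O(x/T+x^{2\lambda-1})$. The same holds with $\Pi,\varpi$ in place of $G,\gamma$.

The next lemma describes $\zeta$ near the line $\sigma=1$ after rescaling.

\begin{lemma}\label{normal}
Let $L_j\to\infty$ and $1\ll|t_j|\le e^{L_j}$. Along a subsequence,
\[
F_j(z)=\frac{\zeta(1+it_j+z/L_j)}{\zeta(1+it_j+1/L_j)}
\]
converges locally uniformly to an entire function $F$ of order at most $2$, with $F(1)=1$. Moreover, there is $\chi\in L^\infty(0,\infty)$ such that, along this subsequence,
\begin{equation}\label{chi}
\frac1{L_j}\int_0^{vL_j}ue^{-it_ju}\varpi(\dd u)\to\int_0^v\chi,\qquad-\frac{F'(z)}{F(z)}=\int_0^\infty\chi(v)e^{-zv}\dd v ,
\end{equation}
locally uniformly in $v$ and for $\Re z>0$, respectively.
\end{lemma}

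\begin{proof}
If $t_j$ is bounded, then $F_j\to1$. Suppose that $|t_j|\to\infty$. We have $\zeta(s)\ll|t|$ for $\sigma\ge1-\kappa/2$, $|t|\ge1$, and $\zeta(2+it)\gg1$. Landau's lemma \cite[Lemma 6.3]{MV}, applied in a disc about $2+it_j$, gives a constant $c'>0$ such that
\[
F_j'(z)/F_j(z)=\sum_n(z-z_n)^{-1}+O(1)\qquad(|z|\le c'L_j),
\]
where the $z_n$ are finitely many zeros of $F_j$, all with $\Re z_n\le0$. Chebyshev's bound gives $F_j'(1)\ll1$. Thus $\sum(1-z_n)^{-1}\ll1$, and taking real parts shows that $\sum|1-z_n|^{-2}\ll1$. Now
\[
F_j(z)=e^{O(|z-1|)}\prod_n\Big(1+\frac{z-1}{1-z_n}\Big),
\]
and $\log|1+v|\le\Re v+|v|^2/2$. Therefore $|F_j(z)|\le\exp(C(1+|z|^2))$, and Montel's theorem applies.

Next, $-F_j'/F_j$ is the Laplace transform of the image of $L_j^{-1}ue^{-it_ju}\varpi$ under $u\mapsto u/L_j$. These measures are dominated by the corresponding ones with $t_j=0$. By the PNT, the latter tend to Lebesgue measure and their Laplace transforms tend to $1/z$. A vague subsequential limit therefore has a bounded density $\chi$ that satisfies \eqref{chi}.
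\end{proof}

\begin{corollary}\label{primesum}
Assume Theorem \ref{th:P}(i) and fix $\eps>0$. Then $\int_Ie^{-itu}\varpi(\dd u)\to0$ as $U\to\infty$, uniformly for intervals $I\subset[\eps U,U]$ and $\eps\le|t|\le e^U$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{normal} to a sequence of counterexamples, with $L_j=U_j$. By Hurwitz's theorem $F$ has no zeros, so $F'/F$ is a polynomial. It tends to $0$ as $z\to+\infty$, so it vanishes and $\chi=0$. Partial summation in \eqref{chi} gives a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:H}}\label{sec:H}

Take $k=1$ and abbreviate $D(t)=D(g,t;X)$. By \eqref{unsmooth}, it suffices to approximate $\gamma*\varphi_T$ in $L^1[U-1,U+2]$ by a sum $P(e^u)$ of the required form. All estimates below are uniform in $g$.

We first show that, for fixed $K\ge1$, the set $\mathcal T=\{|t|\le T:D(t)\le K\}$ has measure
\begin{equation}\label{meas}
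|\mathcal T|\ll_{q,K}1/U .
\end{equation}
Consider the blocks $B_i=(2^{-i}w,2^{1-i}w]$ for $1\le i\le i_0=\lceil10K\rceil$. Each has $\varpi$-mass $\log2+o(1)>3/5$. If $t\in\mathcal T$, one of them contributes at most $1/10$ to $D(t)$, and then $\xi_i=g\varpi|_{B_i}$ satisfies $|\hat\xi_i(t)|\ge1/2$. Fix $n$ with $n2^{-i_0}w\ge y$. Lemma \ref{mv}, with $w'=2^{-i_0}w$, applies to each $\xi_i^{*n}$ and gives \eqref{meas}.

Let $\xi$ be the restriction of $\gamma^\sharp$ to $(y,2U]$. Since $\gamma=\gamma^\flat*\gamma^\sharp$, the bound \eqref{tail} gives
\[
\gamma*\varphi_T=\gamma^\flat*\xi*\varphi_T+O(1/q)\qquad\text{on }[U-1,U+2].
\]
We have $\xi*\varphi_T\ll V$ by \eqref{flat}, and $\|e^{-qu/w}\gamma^\flat\|\le\zeta(1+q/w)\ll w/q$. At the cost of another $O(1/q)$, we may thus replace $\gamma^\flat$ by
\[
(1-e^{-qu/w})\gamma^\flat=\int_0^{q/w}p_\alpha*\gamma_\alpha\,\dd\alpha,\qquad p_\alpha=ue^{-\alpha u}g\varpi^\flat,\quad\gamma_\alpha=e^{-\alpha u}\gamma^\flat .
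\]
By \eqref{mertens},
\begin{equation}\label{small}
\hat\gamma_\alpha(t)\ll_qUe^{-D(t)}\qquad(0\le\alpha\le q/w).
\end{equation}

Write $\gamma_\alpha*\xi*\varphi_T=f_\alpha+h_\alpha$, where $f_\alpha$ is obtained by restricting the Fourier transform to $\mathcal T$. By \eqref{small} and Lemma \ref{mv}, $\|h_\alpha\|_2\ll_qe^{-K}\sqrt U$. The measure $|p_\alpha|$ is supported in $[0,w]$ and has bounded mass on unit intervals. Hence the Cauchy--Schwarz inequality gives
\[
\int_0^{q/w}\int_{U-1}^{U+2}|p_\alpha*h_\alpha|\,\dd u\,\dd\alpha\ll\frac qw\sqrt w\,\sup_\alpha\|h_\alpha\|_2\ll_qe^{-K}.
\]

The $f_\alpha$ contribute a function $\int_{\mathcal T}A(t)e^{itu}\dd t$ with $|A(t)|\le\|\gamma^\flat\|\|\xi\|\ll_qU$. By \eqref{meas}, $A_0=\int_{\mathcal T}|A|\ll_{q,K}1$. If $A_0=0$, take $P=0$. Otherwise we use Maurey's sampling argument. Choose $t_1,\dots,t_J\in\mathcal T$ independently with density $|A|/A_0$, and put $c_j=A_0A(t_j)/(J|A(t_j)|)$. For every $u$, the sum $\sum c_je^{it_ju}$ has expectation $\int_{\mathcal T}A(t)e^{itu}\dd t$ and variance at most $A_0^2/J$. So some choice gives
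\[
\int_{U-1}^{U+2}|\gamma*\varphi_T(u)-P(e^u)|\,\dd u\le O(1/q)+O_q(e^{-K})+O_{q,K}(J^{-1/2}).
\]
It remains to take $q$, $K$ and $J$ large, in this order. \qed

\section{Proofs of Theorems \ref{th:P} and \ref{th:M}}

In both theorems (iii) trivially implies (ii).

\subsection*{Necessity: (ii) implies (i)}
Let $R(x)$ be $\psi(x)-x$ or $M(x)$, and suppose that it cancels in almost all intervals of length $x^\lambda$. Let $|t_j|\to\infty$, $L_j=\log|t_j|$ and $1/(1-\lambda)<v_1<v_2$. For $x\ge e^{v_1L_j}$, the function $x^{-it_j}$ varies by $o(1)$ on intervals of length $x^\lambda$. Fubini's theorem therefore gives
\begin{equation}\label{vanish}
\int_{e^{v_1L_j}}^{e^{v_2L_j}}x^{-1-it_j}\dd R(x)=\int_{e^{v_1L_j}}^{e^{v_2L_j}}x^{-1-\lambda-it_j}\Delta_\lambda R(x)\,\dd x+o(L_j)=o(L_j).
\end{equation}

If Theorem \ref{th:P}(i) fails, let $t_j$ be the ordinates of zeros that violate it. The function $F$ of Lemma \ref{normal} then has a zero. But $\chi$ has compact support by \eqref{vanish}, so $F'/F$ is entire. This is a contradiction.

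If Theorem \ref{th:M}(i) fails, put $H_j(z)=1/(L_j\zeta(1+it_j+z/L_j))$. By \eqref{zz}, we can choose $t_j\to\infty$ with $H_j(1)\gg1$. The function $H_j$ is the Laplace transform of the image of $L_j^{-1}e^{-it_ju}\mu$ under $u\mapsto u/L_j$, and $|\mu|\le\nu$. As in Lemma \ref{normal}, a subsequence converges on $\Re z>0$ to the Laplace transform $H$ of a bounded function. That function has compact support by \eqref{vanish}, so $H$ is entire of exponential type.

From $H_jF_j=H_j(1)$ we get $HF=H(1)\ne0$. Hence $H$ has no zeros, and $H(z)=e^{Az+B}$. This is impossible, because $H(iv)\to0$ as $v\to\pm\infty$.

\subsection*{Sufficiency: (i) implies (iii)}
Under Theorem \ref{th:M}(i), the estimates \eqref{GD} and \eqref{zz} show that
\begin{equation}\label{Dinf}
\min_{|t|\le X}D(-1,t;X)\to\infty .
\end{equation}
So $P=0$ in Theorem \ref{th:H}, which settles the exponent $\lambda_1$.

For the other exponents, put $\Phi=\varphi_T-\varphi_1$ and $\mathcal U=[U-1,3U/2]$. We shall prove that
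\begin{equation}\label{goal}
\begin{aligned}
\textstyle\int_{\mathcal U}|\varpi*\Phi|&=o(1)&&(k=2),\\
\textstyle\sup_{\mathcal U}|\mu*\Phi|&=o(1)&&(k=3),\\
\textstyle U\sup_{\mathcal U}|\varpi*\Phi|&=o(1)&&(k=4).
\end{aligned}
\end{equation}
The PNT gives $u\,(\varpi*\varphi_1)(u)\to1$, and $M(x)=o(x)$ (see \cite[Corollary 1.2]{DMV}) gives $(\mu*\varphi_1)(u)\to0$. Thus \eqref{goal} and \eqref{unsmooth} imply the theorems. The left sides of \eqref{goal} do not involve $q$, so we may discard terms whose contribution tends to $0$ as first $U\to\infty$ and then $q\to\infty$.

When $k=3$, fix a smooth function $0\le W\le1$ that equals $1$ on $[0,\eta]$ and is supported in $[-1,2\eta]$. Put $\mu_0=W(u/U)\mu^\flat$. By \eqref{tail} we may replace $\mu$ by $\mu_0*\mu^\sharp$. Since $2\pi\hat\mu_0(t)=\int\hat W(v)\widehat{\mu^\flat}(t-v/U)\,\dd v$, the bounds \eqref{small} and \eqref{Dinf} give
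\begin{equation}\label{mu0}
\sup_{|t|\le T}|\hat\mu_0(t)|=o(U).
\end{equation}

Let $r_0$ and $r_1$ be the restrictions of $\nu^\sharp$ to $(w,y]$ and $(y,2U]$. Put $r=r_0+r_1$ and $n_0=\lfloor2U/w\rfloor\asymp q$. On $[0,2U]$ we have
\[
\varpi^\sharp=\sum_{n=1}^{n_0}\frac{(-1)^{n-1}}nr^{*n},\qquad\mu^\sharp=\sum_{n=0}^{n_0}(-1)^nr^{*n}.
\]
On that interval each of these sums has the form
\begin{equation}\label{split}
r_1*\xi+\sum_{n=0}^{n_0}c_nr_0^{*n},\qquad|c_n|\le1,\quad|\xi|\le\sum_{n=1}^{n_0}nr^{*(n-1)},
\end{equation}
with $\xi$ supported in $[0,2U]$. All these measures have mass $O_q(1)$ on unit intervals, also after convolution with $\mu_0$. Their parts at distance $\gg U$ from $\mathcal U$ therefore contribute only $O_q(U^{-2})$ to a convolution with $\Phi$ on $\mathcal U$. So we may replace $\varpi$ or $\mu^\sharp$ by \eqref{split}.

\emph{The term with a long factor.} By \eqref{mertens}, $\int e^{-u/w}r(\dd u)\ll1$. Rankin's trick then gives $\|\xi\|\le e^{O(q)}$. For $S\in\{1,T\}$ and all $v$, it follows from \eqref{flat} that
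\[
(r_1*\varphi_S)(v)=aV\int_y^{2U}\varphi_S(v-u)\,\dd u+O(Vq^{-q}).
\]
As $\Phi$ has integral zero,
\[
(r_1*\Phi)(v)\ll Vq^{-q}+V(1+|v-y|)^{-2}\qquad(v\le3U/2).
\]
Apart from its atom at $0$, the measure $|\xi|$ has mass $O_q(1/U)$ on unit intervals, by \eqref{rough}. The measure $|\mu_0*\xi|$ has mass $O_q(1)$ on unit intervals and total mass at most $\|\xi\|/V$. So, on $\mathcal U$, both $U|r_1*\xi*\Phi|$ and $|\mu_0*r_1*\xi*\Phi|$ are at most $e^{O(q)}q^{-q}+O_q(1/U)$. This term may be discarded.

\emph{The terms with short factors only.} Cut $(w,y]$ into $O_q(1)$ intervals of length at most $\eta U/n_0$. We are left with $O_q(1)$ products $\alpha_1*\dots*\alpha_n$, where $\alpha_i$ is the restriction of $\nu^\sharp$ to one of these intervals, with left endpoint $u_i<y$.

If $\sum u_i<ky$, the product is supported in $[0,(1-2\eta)U]$, even after convolution with $\mu_0$, and may be ignored. So assume that $\sum u_i\ge ky$.

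Call a subproduct $\beta$ \emph{long} if its $u_i$ add up to at least $y$. Since $(\nu^\sharp)^{*n}=\exp^*(n\varpi^\sharp)\le n^{v/w}\nu^\sharp$ on $[0,v]$, Lemma \ref{mv} gives
\begin{equation}\label{long}
\int_{-T}^T|\hat\beta(t)|^2\dd t\ll_q1/U\qquad(\beta\text{ long}).
\end{equation}
Under Theorem \ref{th:P}(i), every non-empty subproduct $\beta$ satisfies
\begin{equation}\label{spare}
\sup_t|\hat\beta(t)\hat\Phi(t)|=o(1).
\end{equation}
Indeed, $\hat\Phi(t)$ is $O(\min(1,|t|))$ and vanishes for $|t|>T$, and all $\|\alpha_i\|$ are $O_q(1)$. For $\eps\le|t|\le T$, expand $\nu^\sharp$ in powers of $\varpi^\sharp$ and apply Corollary \ref{primesum} to one of the variables. This gives $\hat\alpha_i(t)=o(1)$, and \eqref{spare} follows.

By collecting factors one at a time, we can split off long subproducts whose $u_i$ add up to less than $2y$. There are three cases.
\begin{itemize}
\item If $k=2$, the product is a long subproduct times a non-empty one. By \eqref{long} and \eqref{spare}, its convolution with $\Phi$ has $L^2$ norm $o(U^{-1/2})$, and hence $L^1(\mathcal U)$ norm $o(1)$.
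\item If $k=3$, it consists of two long subproducts. By \eqref{long}, \eqref{mu0} and Fourier inversion, its convolution with $\mu_0*\Phi$ is uniformly $o(1)$.
\item If $k=4$, it consists of two long subproducts and a non-empty one. By \eqref{long} and \eqref{spare}, its convolution with $\Phi$ is uniformly $o(1/U)$.
\end{itemize}
This proves \eqref{goal}. \qed

\section{Proofs of Theorems \ref{th:opt} and \ref{th:res}}\label{sec:ex}

The first construction needs a function that is bounded below and has small Fourier coefficients, while its second and fourth convolution powers have size about $1$. We write $e(v)=e^{2\pi iv}$ and take convolutions of periodic functions over $\mathbb R/\mathbb Z$.

\begin{lemma}\label{parabola}
For every large prime $p\equiv1\pmod{12}$ there is a real trigonometric polynomial $f\ge-2$, with period $1$, mean zero, degree less than $2p^2$ and coefficients of modulus at most $2p^{-1/2}$, such that
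\[
|f^{*2}|\le4,\qquad\int_0^1|f^{*2}|\ge\frac18,\qquad f^{*4}(0)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Let $K(v)=\sum_{|m|<p}k_me(mv)$, with $k_m=1-|m|/p$, be the Fej\'er kernel. A bar will denote inversion modulo $p$. For $d\in\{1,-3\}$, define on $(\mathbb R/\mathbb Z)^2$
\[
F_d(v_1,v_2)=\frac1p\sum_{x\bmod p}K(v_1-x/p)\,K(v_2-\bar dx^2/p),
\]
and put $F=F_1+F_{-3}-2$. Each $F_d$ is non-negative with mean $1$.

For $d,d'\in\{1,-3\}$ we have $\bar d+\bar d'\not\equiv0$. So the system $x+x'\equiv m$, $\bar dx^2+\bar d'x'^2\equiv n$ has at most two solutions. As $\sum_{m\bmod p}K^{*2}(v-m/p)=p$, it follows that $0\le F_d*F_{d'}\le2$. Hence $F^{*2}=\sum_{d,d'}(F_d*F_{d'}-1)$ satisfies $|F^{*2}|\le4$.

We have $\hat F(m,0)=0$. Since $-1$ and $-3$ are squares modulo $p$, the evaluation of Gauss sums gives, for $|m|<p$ and $0<|n|<p$,
\[
\hat F(m,n)=\frac{k_mk_n}{\sqrt p}\Big(\frac np\Big)(z+z^{-3}),\qquad z=e(m^2\,\overline{4n}/p).
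\]
The constant term of $(z+z^{-3})^4$ is $4$. For each of its other terms, $\sum_mk_m^4z^l\ll\sqrt p\log p$ by the bound for incomplete Gauss sums. Since $\sum k_m^4\sim2p/5$, we obtain $\sum\hat F(m,n)^4=16/25+o(1)$.

Now put $f(v)=F(v,2pv)$. The frequencies $m+2pn$ are distinct, so $f^{*l}(v)=F^{*l}(v,2pv)$ for all $l$. Finally, $4\int_0^1|f^{*2}|\ge\sum|\hat F(m,n)|^4\ge f^{*4}(0)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Put $\eta=\eps/10$, and fix a smooth probability density $W$ supported in $[1-\eta,1]$. Constants may depend on $W$. Let $c>0$ be small, let $y_1$ be large, and put $y_{j+1}=y_j^2$. For $y=y_j$, take $f$ from Lemma \ref{parabola} with $p\asymp e^{\eta y}$, and define
\[
Q=e^{(\kappa+4\eta)y},\qquad\phi_j(u)=\frac cy\,W\Big(\frac uy\Big)f(Qu),\qquad H_j(s)=\int e^{-(s-1)u}\phi_j(u)\,\dd u .
\]
The $O(p^2)$ frequencies $\omega$ of $f(Qu)$ are non-zero multiples of $2\pi Q$, and $\hat W$ decays rapidly. When $\hat\phi_j^{\,n}$ is expanded, the cross terms therefore have $L^1$ norm $O_A(p^{2n}Q^{-A})$ for every $A$. It follows that, uniformly in $u$,
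\begin{equation}\label{powers}
\phi_j^{*n}(u)=\frac{c^n}y\,W^{*n}\Big(\frac uy\Big)f^{*n}(Qu)+O(e^{-y})\qquad(n=2,4).
\end{equation}

\emph{The system.} Define $\varpi$ by
\[
u\,\varpi(\dd u)=\Big(1-e^{-u}+\sum_jE_j(u)\Big)\dd u,\qquad E_j(u)=u\sum_{n\ge1}\frac{(-1)^{n-1}}n\phi_j^{*n}(u).
\]
We must check that $\varpi\ge0$. Since $f\ge-2$ has mean zero, $\phi_j\ge-Cc/y$ and $\|\phi_j\|_1\le5c$. By \eqref{powers}, $|\phi_j^{*2}|\le Cc^2/y$. As $\phi_j^{*n}$ is supported in $[n(1-\eta)y,ny]$, we get $u|\phi_j^{*n}(u)|/n\ll(5c)^n$ for $n\ge2$. Thus $E_j$ vanishes for $u<(1-\eta)y_j$, is at least $-O(c)$ everywhere, and is $O((5c)^{u/y_j})$ for $u>y_j$. For small $c$ it follows that $\sum_jE_j\ge-1/2$ and $\varpi\ge0$. The zeta function is
\[
\zeta(s)=\frac s{s-1}\prod_j(1+H_j(s)).
\]

\emph{The zero-free strip.} We have
\begin{equation}\label{Hj}
H_j(s)\ll p^{-1/2}\max(1,e^{(1-\sigma)y})\sum_\omega(1+|t-\omega|)^{-2}.
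\end{equation}
This is $O(e^{-\eta y_j/4})$ for $\sigma\ge1-\eta/4$, so $\zeta$ has no zeros there.

\emph{The integers.} Let $\beta_j=(\delta_0+\phi_1)*\dots*(\delta_0+\phi_j)$ and $\beta_0=\delta_0$. The counting function belonging to $s/(s-1)$ is $x$, so
\[
e^{-u}N(e^u)=1+\sum_j(\beta_{j-1}*\phi_j)([0,u]).
\]
A primitive of $f(Qu)$ is $O(1/Q)$. Hence $\beta_{j-1}*\phi_j$ gives every interval a mass
\[
\ll2^j/Q\ll2^{-j}e^{-\kappa(1+\eta)y_j}.
\]
Its support lies in $[0,(1+\eta)y_j]$. Therefore $e^{-u}N(e^u)=a+O(e^{-\kappa u})$ with $a=\prod_j(1+H_j(1))>0$. This is \eqref{A}.

\emph{The primes.} Let $n\in\{2,4\}$, $\lambda\le\lambda_n-\eps$ and $u=\log x\in[n(1-\eta)y,ny]$. On the logarithmic scale, $(x,x+x^\lambda]$ has length at most $e^{-(\kappa+2\eps)(1-\eta)y}=o(1/(p^2Q))$. The polynomial $f^{*n}$ is bounded by $16$. By Bernstein's inequality, $f^{*n}(Qu)$ varies by $o(1)$ over this interval. Only the $n$th term of $E_j$ is present there, and the other $E_i$ contribute $o(1)$ in total. So \eqref{powers} gives
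\[
\frac{\Delta_\lambda\psi(x)}{x^\lambda}=1-\frac{c^n}n\,\frac uy\,W^{*n}\Big(\frac uy\Big)f^{*n}(Qu)+o(1).
\]
For $n=4$, take $Qu\in\mathbb Z$ with $u/y$ near a maximum of $W^{*4}$. The second term then stays away from $0$, so cancellation in all intervals fails. For $n=2$, the integral of its modulus over $[2(1-\eta)y,2y]$ is $\gg y$, so cancellation in almost all intervals fails.

\emph{A discrete system.} Let $\theta>1/2$. Carry out the construction with $\eps/2$ in place of $\eps$, and with some $\theta'\in(\max(1/2,\theta-\eps),\theta)$ in place of $\theta$. Since $\Pi(x)\ll x/\log x$, the theorem of Broucke and Vindas \cite[Theorem 1.2]{BV} provides a sequence of primes $\mathcal P$ with $\pi_{\mathcal P}(x)=\Pi(x)+O(1)$ and
\[
\sum_{v\in\mathcal P,\ v\le x}v^{-it}-\int_1^xv^{-it}\dd\Pi(v)\ll\sqrt{x\log(|t|+2)} .
\]
Then $\psi_{\mathcal P}=\psi+O(\sqrt x)$. Both exponents under consideration exceed $1/2$, so both failures persist. Also $\zeta_{\mathcal P}=\zeta e^Z$, where $Z$ is analytic for $\sigma>1/2$ and is $O(\sqrt{\log(|t|+2)})$ for $\sigma\ge\theta'$. So a zero-free strip persists as well.

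Fix $\sigma\in(\theta',\theta)$ and put $\kappa'=1-\theta'$. By \eqref{Hj},
\[
\int_{\mathbb R}\Big|\prod_j(1+H_j(s))-1\Big|\frac{\dd t}{|s|}\ll\sum_j2^je^{\kappa'(1+\eta)y_j}\,e^{2\eta y_j}\,e^{-(\kappa'+4\eta)y_j}<\infty .
\]
Hence $\int|\zeta_{\mathcal P}(s)||s|^{-1-(\theta-\sigma)}\dd t<\infty$. In Perron's formula for $\int_x^{x+1}N_{\mathcal P}$, the kernel on this line is
\[
\ll x^\sigma\min(|s|^{-1},x|s|^{-2})\le x^\theta|s|^{-1-(\theta-\sigma)}.
\]
Moving the contour there and using monotonicity, we obtain \eqref{A} for $N_{\mathcal P}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:res}]
Call a system \emph{tame} if $\varpi=p\,\dd u$, $\nu=\delta_0+n\,\dd u$ and $\mu=\delta_0+m\,\dd u$, where
\begin{itemize}
\item $p$ is bounded, vanishes on $[0,1)$, and $up(u)\to1$;
\item $n$ has bounded variation and is eventually equal to a constant $a>0$;
\item $m(u)\ll e^{-\eta u}$ for some $\eta>0$.
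\end{itemize}
Then $m=-n*\mu$ has bounded variation and $N(x)=ax+O(1)$. Also, $\zeta(1+z)=1+z^{-1}\int e^{-zu}\dd n(u)$ is meromorphic in $\mathbb C$ and equals $1+O(1/|z|)$ for $\Re z\ge-2$.

\emph{A first tame system.} Take $n=\frac14\mathbf 1_{[1,\infty)}$. The function $E(u)=\mu([0,u])$ equals $1$ on $[0,1]$ and then satisfies $E'(u)=-E(u-1)/4$. As long as $0<E(u-1)\le2E(u)$, we have $E'/E\ge-1/2$, and hence $E(u-1)\le e^{1/2}E(u)$. So this inequality never fails. Thus $E$ is positive and decreasing, it decays exponentially, and $\int_0^\infty E=4$. From $up=(un)*\mu$ we get
\[
4up(u)=E(u-1)+\int_0^{u-1}E\qquad(u\ge1).
\]
So $p\ge0$ and the system is tame.

\emph{Adding a resonance.} Given a tame system, let $L$ be large, and put $\Lambda=5L$ and $t=e^{7\Lambda}$. Set
\[
r_k=\Lambda^{-1}\mathbf 1_{[\Lambda,2\Lambda]}\quad(k\text{ even}),\qquad r_k=(m\mathbf 1_{(\Lambda,\infty)})*\nu\quad(k\text{ odd}).
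\]
(The even choice corresponds to the factor used in \cite{DMVo}.) Each $r_k$ vanishes on $[0,\Lambda)$ and is bounded by $1/\Lambda$. So $l_k=\sum_{j\ge1}r_k^{*j}/j$ vanishes there too, and $|l_k(u)|\le\Lambda^{-1}e^{u/\Lambda}$.

Let $B_k=\nu*(\delta_0-r_k)$ for even $k$, and $B_k=\mu*(\delta_0-r_k)=\mu|_{[0,\Lambda]}$ for odd $k$. In both cases $B_k-\delta_0$ has a density supported in $[0,3\Lambda]$, with variation bounded independently of $L$. Write $e_k(u)=e^{(ikt-|k|/L)u}$. Let $\nu_*$ be the convolution of $\nu$ with all the measures $e_kB_k$, $0<|k|\le L^2$. Its logarithm has the real density
\[
p_*=p\sum_{|k|\le L^2}(-1)^ke_k-\sum_{0<|k|\le L^2}e_kl_k .
\]
For $u\ge1$, the first sum is a Poisson kernel, which is $\gg1/L$, plus an error $O(Le^{-L})$. So $p_*\ge0$ on $[0,\Lambda)$. For $u\ge\Lambda$, the first term exceeds $1/(3u)$, while the second has modulus at most $3\Lambda^{-1}e^{-4u/\Lambda}\le3e^{-4}/u$. Hence $p_*\ge0$ everywhere. The difference $p_*-p$ is bounded and decays exponentially, and the $B_k$ have compact support. So the new system is tame.

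For $\Re z\ge-2$, the Laplace transform of $e_kB_k$ is $1+O(e^{6\Lambda}/(1+|\Im z-kt|))$. All but at most one of these errors are $O(e^{-\Lambda})$. Therefore
\[
\frac{\zeta_*(1+z)}{\zeta(1+z)}-1\ll\sum_{0<|k|\le L^2}\frac{e^{6\Lambda}}{1+|\Im z-kt|}.
\]
As $L\to\infty$, it follows that $\zeta_*/\zeta\to1$ locally uniformly, that the new density $a_*$ tends to $a$, and that $(\zeta_*(s)-\zeta(s))/s\to0$ in $L^1$ on the line $\sigma=-1$. Perron's formula, shifted to that line, gives
\[
\sup_{x\ge1}\big|(N_*(x)-a_*x)-(N(x)-ax)\big|\to0 .
\]
At $z=1/L+it$, the factor with $k=1$ equals $1/\zeta(1+2/L)+O(e^{-\eta\Lambda})$. The product of $\zeta(1+z)$ and the remaining factors tends to $1$. Hence
\[
\zeta_*(1+1/L+it)\sim\frac2{aL}=\frac{70}{a\log t}.
\]

\emph{Passage to the limit.} Repeat this step with rapidly increasing $L_j$. We arrange that step $j$ changes $a$ and $N(x)-ax$ by at most $2^{-j-4}$, uniformly in $x$, and that it multiplies $\zeta$ by a factor within $2^{-j}$ of $1$ at each earlier point $1+1/L_i+it_i$.

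The counting functions converge to a function $N(x)=ax+O(1)$ with $a\ge1/8$, and the zeta functions converge for $\sigma>1$. By the continuity theorem for Laplace transforms, the positive measures $\varpi$ converge vaguely to a measure supported in $[1,\infty)$. So the limit is a number system. It satisfies $\zeta(1+1/L_j+it_j)\ll1/\log t_j$ with $\log t_j=35L_j$. Landau's bound for $\zeta'/\zeta$ gives the same estimate for $\zeta(1+it_j)$. The assertion about $M$ follows from Theorem \ref{th:M}.
\end{proof}

\begin{remark}
We have not determined whether $\lambda_3$ is optimal. The systems of Theorem \ref{th:opt} with $\theta\le1/2$, and the system of Theorem \ref{th:res}, are number systems in the broad sense; we do not claim discrete versions of them.
\end{remark}

\end{document}
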